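\documentclass[12pt]{article}
\usepackage{amstext,amsmath,amsfonts}

\title{Hub Hierarchies and the Scalability of Conservative Parallel
Simulations on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider conservative parallel discrete-event simulations whose $N$
processing elements communicate through a preferential attachment network
with degree exponent $\gamma$. Numerical work on the Barab\'asi-Albert tree
had indicated that the utilization decays only as $1/\ln N$. We prove that it
decays faster than any power of $\ln N$, and we determine it up to
polylogarithmic factors for the whole family of networks. First we derive
upper and lower bounds for general topologies, then we show that they meet in
the scale-free case. For trees, and for all the networks with $\gamma\ge3$,
the utilization is $\exp[-\sqrt{\kappa\ln N/(\gamma-1)}\,]$ with
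$\kappa=\frac45\ln2$. With two or more links per new node and $2<\gamma<3$, it
is $N^{-(3-\gamma)/(\gamma+1)}$. Finally, we show that the spread of the
virtual time horizon is of order $\ln N$ in all these cases.
\end{abstract}

\section{Introduction to the scalability problem on scale-free
communication networks}

Many large interacting systems change state locally and at random instants.
Spins flip, individuals become infected, and calls arrive at base stations,
with no common clock. In a parallel discrete-event simulation (PDES) of such a
system, each processing element (PE) keeps its own simulated, or
{\em virtual}, time. In the conservative scheme \cite{LUBA87} a PE waits
whenever a neighbor is behind it. The amount of waiting depends on the
communication topology, and it decides how much is gained by adding PEs.

Let the topology be a connected graph $G$ with $N$ nodes, and let $\tau_i(t)$
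be the virtual time of PE $i$ after $t$ parallel steps. For Poisson asynchrony
the virtual time horizon evolves according to \cite{KTNR00,TKNG03}
\begin{equation}
\tau_i(t+1)=\tau_i(t)+\eta_i(t)\prod_{j\sim i}\theta(\tau_j(t)-\tau_i(t)),
\label{evol}
\end{equation}
where $\theta$ is the step function and the product runs over the neighbors of
$i$. The increments $\eta_i(t)$ and the initial values $\tau_i(0)$ are
independent exponential variables of mean one. (A flat horizon reaches this
initial state in one step.) If ${\cal A}(t)$ is the set of local minima of the
horizon, the steady-state {\em utilization} is
\begin{equation}
u(G)=\lim_{t\to\infty}\frac1t\sum_{t'<t}\frac{|{\cal A}(t')|}{N}\;.
\end{equation}
We will see that this limit exists almost surely and depends only on $G$. The
computation is scalable if $u$ stays away from zero as $N\to\infty$. The
collection of measurements is limited by a second quantity, the {\em spread}
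$\max_i\tau_i-\min_i\tau_i$.

Toroczkai, Korniss, Novotny and Guclu \cite{TKNG03} reviewed these questions
for lattices \cite{KTNR00} and small worlds \cite{KNGTR03}, and then raised
them for scale-free networks. Their simulations on the Barab\'asi-Albert (BA)
tree \cite{BA99} were fitted by $u\simeq1/\ln(3.322\,N^{0.902})$, from which
they concluded that the scheme is only logarithmically, or marginally,
non-scalable. The same conclusion appears in \cite{G05}. Later simulations
\cite{GKT07} found that the extreme fluctuations of the horizon on scale-free
networks grow logarithmically.

The closest rigorous results concern ballistic deposition on graphs
\cite{AAK01,B20}, whose growth rate equals $1/u$, as we recall below. Braun
\cite{B20} proved that this rate is asymptotic to $\ln N/\ln\ln N$ on a star.
Extending an argument of \cite{AAK01}, he also bounded it by $e(1+\varrho)$,
where $\varrho$ is the spectral radius of $G$. A BA network has hubs of degree
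about $N^{1/2}$, so $\varrho$ is at least about $N^{1/4}$. These results
therefore leave open the whole range between $u\approx N^{-1/4}$ and
$u\approx\ln\ln N/\ln N$.

Here we close this gap, for preferential attachment with any initial
attractiveness \cite{DMS00}. Fix an integer $m\ge1$ and a number $\delta>-m$.
The network $G_2$ has two nodes joined by $m$ links. To form $G_{n+1}$, node
$n+1$ sends out $m$ stubs independently, each choosing a node of $G_n$ with
probability proportional to its degree plus $\delta$. Multiple links count in
the degrees but play no role in (\ref{evol}). The degree exponent is
$\gamma=3+\delta/m$, and $\delta=0$ is the BA model. Put
\begin{equation}
\kappa=\max_{r=2,3,\dots}\frac{2\ln(r-1)}{r}=\frac{2\ln4}{5}=0.5545\ldots
\label{kappa}
\end{equation}
Our main result is the following. {\em There is a constant $C=C(m,\delta)$
such that, with probability $1-O(1/N)$ over the network,
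$(\ln N)^{-C}\le u(G_N)/u_N\le(\ln N)^{C}$, where}
\begin{equation}
u_N=\begin{cases}
\exp\left(-\sqrt{\dfrac{\kappa\ln N}{\gamma-1}}\,\right)
 &\mbox{if $m=1$ or $\gamma\ge3$},\\[3mm]
N^{-(3-\gamma)/(\gamma+1)}&\mbox{if $m\ge2$ and $2<\gamma<3$}.
\end{cases}
\label{main}
\end{equation}
Since $u\le1$ and $u_N\gg1/N$, the same holds for the ensemble average. For
the BA model, with any $m$, we get $u_N=\exp(-0.5265\ldots\sqrt{\ln N})$. Thus
the logarithmic law is false for large $N$.

The paper is organized as follows. In Section \ref{sec2} we express the
utilization through causal chains and bound it from both sides on general
topologies. In Section \ref{sec3} we apply these bounds to obtain
(\ref{main}), and we determine the order of the spread. Section \ref{sec4}
contains the conclusions. Throughout, $c$ and $C$ are positive constants whose
values may change from line to line, and in asymptotic statements $N$ is
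large.

\section{Scalability of the conservative scheme on general topologies}
\label{sec2}

\subsection{Utilization and causal chains}

If all increments are drawn in advance, the successive values of $\tau_i$ form
a Poisson process of rate one, independently for different $i$. We call its
points the {\em events} at $i$. Then $\tau_i(t)$ is the earliest event at $i$
not yet executed. A {\em chain} is a sequence of events, increasing in virtual
time, in which consecutive events belong to the same PE or to neighboring PEs.

An event is executed in the first step after all earlier events at its own PE
and at the neighbors have been executed. By induction, the number of that step
is the size of the longest chain ending at the event. This is the familiar
critical path description of a parallel execution \cite{BJ85,FHY21}. The step
number is also the landing height of the event in the deposition model of
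\cite{AAK01,B20}.

Let $L(T)$ be the size of the longest chain in the virtual time interval
$[0,T]$. Cutting a chain at a fixed time gives two chains, so the subadditive
ergodic theorem gives, almost surely,
\begin{equation}
\Gamma(G):=\lim_{T\to\infty}\frac{L(T)}{T}
=\inf_{T>0}\frac{\langle L(T)\rangle}{T}\;,\label{sub}
\end{equation}
where $\langle\cdot\rangle$ denotes expectation. Since $\min_i\tau_i(t)>T$
exactly when $L(T)\le t$, we have $\min_i\tau_i(t)/t\to1/\Gamma$.

If $i\sim j$, the last executed event at $i$ precedes $\tau_j(t)$. Hence
$\tau_i(t)-\tau_j(t)$ is at most one gap of the Poisson process at $i$. Gaps
that begin before time $T$ are almost surely $O(\ln T)$. As $G$ is connected,
it follows that $\tau_i(t)/t\to1/\Gamma$ for every $i$. The number of updates
at $i$ is asymptotic to $\tau_i(t)$, and so
\begin{equation}
u(G)=1/\Gamma(G)\;.\label{dual}
\end{equation}
We have also shown that every PE, whatever its degree, is active in the same
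fraction $u(G)$ of the steps.

\subsection{The slowdown caused by nested hubs}\label{nested}

Between two events at a hub, a chain can visit whichever neighbor happens to
be busiest. If that neighbor is also a hub, the choice can be repeated on a
shorter time scale. To quantify this, fix $k\ge1$ and put
\[
D_j=\left\lceil4^{5j+1}(40k)^5\ln N\right\rceil,\qquad j=1,\dots,k .
\]
{\em Suppose that $G$ contains non-empty sets of nodes $V_0,\dots,V_k$ such
that every node of $V_{j-1}$ has at least $D_j$ neighbors in $V_j$. Then}
\begin{equation}
\Gamma(G)\ge\frac{4^k}{2(40k)^5}\;.\label{layers}
\end{equation}

To prove this, call $[0,1]$ the window of level $0$. Cut each window of level
$j\le k$ into five {\em slots}, each taking a fraction $1/(10k)$ of its
length, and four equal windows of level $j+1$ placed between the slots. A
window of level $j\le k$ has length $4^{-j}(1-\frac1{2k})^j\ge4^{-j}/2$. We
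say that a PE {\em serves} a window if it has an event in each of the five
slots. Since $1-e^{-s}\ge s/2$ for $0\le s\le1$, this has probability at least
$q_j=(40k)^{-5}4^{-5j}$ at level $j$.

Consider a node of $V_{j-1}$ and a window of level $j$. The probability that
none of the node's neighbors in $V_j$ serves the window is at most
$e^{-q_jD_j}\le N^{-4}$. Because $D_k\le N$, there are at most
$2N4^k\le2N^2$ such pairs over all $j$, and $2N^{-2}\le q_0/2$. Fix
$v\in V_0$. With probability at least $q_0/2$, no pair fails and $v$ serves
$[0,1]$.

Suppose this happens. Then any node of $V_j$ that serves a window of level $j$
begins and ends a chain of at least $4^{k-j}$ events in that window. This is
clear for $j=k$. For $j<k$, we insert between the node's five events the
chains of four neighbors that serve the four subwindows. Chains that begin and
end at $v$ in different unit intervals can be joined, so (\ref{layers})
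follows from the law of large numbers.

We now choose the depth $k$. For $k\le\ln N$, the value (\ref{kappa}) gives
\[
\sum_{j=1}^k\ln D_j=\frac{(k\ln4)^2}{\kappa}+O(k\ln\ln N)\;.
\]
Given $0<\chi\le1$, take
$k=\lfloor(\sqrt{\kappa\chi\ln N}-C_1\ln\ln N)/\ln4\rfloor$ with a
sufficiently large constant $C_1$. Then
\begin{equation}
\prod_{j=1}^kD_j\le\frac{N^\chi}{(\ln N)^{5k}}\;,\qquad
\frac{4^k}{2(40k)^5}\ge\frac{e^{\sqrt{\kappa\chi\ln N}}}{(\ln N)^{C}}\;.
\label{depth}
\end{equation}

\subsection{A guarantee from non-backtracking walks}

Next we show that nesting cannot do much more damage than this, unless the
network has a rapidly branching core. A walk is {\em non-backtracking} if it
never returns along the link it has just used. Let $M,\Lambda\ge1$.

{\em Suppose that, after at most $\Lambda$ nodes are deleted from $G$, each
remaining node is the start of at most $M\Lambda^k$ non-backtracking walks of
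$k$ steps, for every $k\ge0$. Put $\ell=\ln(4M\Lambda)$ and
$\lambda=\frac12\ln\Lambda$. Then, with an absolute constant $C$,}
\begin{equation}
\Gamma(G)\le C\Lambda\,y\,\ln^2(2NM)\;,\qquad
y:=\ell\exp\left(\sqrt{\lambda^2+\kappa\ell}-\lambda\right).
\label{general}
\end{equation}

We will bound $\langle L(T)\rangle$ for $T=1/(120\Lambda)$ and use
(\ref{sub}). Let $L'(T)$ refer to the graph after the deletion, and let $J$ be
the number of events at the deleted nodes in $[0,T]$. Then
$L\le J+(J+1)L'$, where $J$ is independent of $L'$ and
$\langle J\rangle\le1$. So $\langle L\rangle\le1+2\langle L'\rangle$, and we
may work in the remaining graph, which need not be connected.

Fix a starting PE. The non-backtracking walks from it form a rooted tree, the
covering tree, in which the children of a walk are its one-step extensions. By
an event at a tree node $z$ we mean an event at the PE where the walk $z$
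ends. A chain from the starting PE lifts uniquely to this tree: at each step
it stays in place, moves up to the parent, or moves down to a child. Let
$n_k(z)\le M\Lambda^k$ be the number of descendants $k$ generations below $z$,
and define
\[
\psi(z)=\frac1{2M}\sum_{k\ge0}\frac{n_k(z)}{(2\Lambda)^k}\;.
\]
Directly from the definition,
\begin{equation}
\frac1{2M}\le\psi(z)\le1\;,\qquad
\sum_{z'\ {\rm child\ of}\ z}\psi(z')\le2\Lambda\,\psi(z)\;.\label{psi}
\end{equation}

A {\em block} at $z$ is defined recursively as a chain
$e_1{\cal B}_1e_2\cdots{\cal B}_{r-1}e_r$ with $r\ge1$. Here $e_1,\dots,e_r$
are events at $z$, and each ${\cal B}_i$ is either empty or a block at a child
of $z$. Call a block {\em large} if it has more than $y$ events. The central
estimate is that, for every node $z$ and interval $I\subset[0,T]$,
\begin{equation}
{\rm Prob}\{I\mbox{ contains a large block at a child of }z\}\le\psi(z)\;.
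\label{block}
\end{equation}
We prove it by showing that a large block forces an unlikely pattern of events
along a single branch of the tree.

\paragraph{Towers and their cost.}
For an interval $I\subset[0,T]$ put $\rho(I)=15\sqrt\Lambda\,|I|$ and
$x(I)=-\ln\rho(I)$. Our choice of $T$ gives $x(I)\ge\lambda+2$. A {\em tower}
below $z$ in $I$ consists of a descending path $z,z_1,\dots,z_k$ with
$k\ge1$, intervals $I_1=I,I_2,\dots,I_k$, and a set of $r_j\ge1$ events at
$z_j$ in $I_j$ for each $j$. For $j<k$, we require $I_{j+1}$ to be the open
interval between two consecutive members of the $j$th set. The {\em cost} of
the tower is
\[
\sum_{j=1}^kr_j\,[x(I_j)+2]\;.
\]

The events of a tower occur at distinct times. The expected sum of
$e^{\rm cost}$ over all towers is therefore obtained by integrating over these
times (the multivariate Mecke formula \cite{LP17}). We integrate from the
innermost level outwards. A level with $r$ events contributes
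\[
\frac{|I_j|^r}{r!}\,e^{r[x(I_j)+2]}=\frac{\xi^r}{r!}\;,\qquad
\xi=\frac{e^2}{15\sqrt\Lambda}\le\frac1{2\sqrt\Lambda}\;,
\]
whatever the length of $I_j$. The last level thus gives $e^\xi-1\le1$. Every
other level has $r-1$ choices for the next interval, and gives
\[
\sum_{r\ge2}(r-1)\frac{\xi^r}{r!}\le\frac{\xi^2e^\xi}{2}\le\frac1{2\Lambda}\;.
\]
The expected sum is at most
$\sum_{k\ge1}n_k(z)(2\Lambda)^{1-k}\le e^\ell\psi(z)$. By Markov's inequality,
some tower below $z$ in $I$ costs more than $\ell$ with probability at most
$\psi(z)$.

\paragraph{The size of a block.}
For $\mu\ge0$ and $0<\rho=e^{-x}\le e^{-2}$, let
\[
F(\rho,\mu)=e^{X-x}\ge1\;,\qquad X=\sqrt{x^2+\kappa\mu}\;.
\]
Differentiation with respect to $\rho$ gives
\[
\frac{\rho F'}{F}=1-\frac xX\ge0\;,\qquad
\frac{\rho^2F''}{F}=\left(1-\frac xX\right)\frac{X+x-xX}{X^2}\le0\;,
\]
where we used $X\ge x\ge2$. So $F$ is non-decreasing and concave in $\rho$. We
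claim that {\em if every tower below $z$ in $I$ costs at most $\mu$, then
every block in $I$ at a child of $z$ has at most $\mu F(\rho(I),\mu)$ events.}

We use induction on the size of the block $e_1{\cal B}_1\cdots e_r$, which
sits at a child $z_1$ of $z$. Write $\rho=\rho(I)$ and $x=x(I)$. The events
$e_1,\dots,e_r$ form a one-level tower of cost $\mu_1=r(x+2)$, so
$r\le\mu_1\le\mu$. This settles the case $r=1$.

For $r\ge2$, let $I^{(i)}$ be the open interval between $e_i$ and $e_{i+1}$.
Any tower below $z_1$ in $I^{(i)}$ extends our one-level tower, so it costs at
most $\mu-\mu_1$. By induction, ${\cal B}_i$ has at most
$(\mu-\mu_1)F(\rho(I^{(i)}),\mu-\mu_1)$ events. Concavity and monotonicity
give
\begin{align*}
\sum_{i=1}^{r-1}F(\rho(I^{(i)}),\mu-\mu_1)
&\le(r-1)F\left(\frac{\rho}{r-1},\mu-\mu_1\right)\\
&=\rho\exp\sqrt{[x+\ln(r-1)]^2+\kappa(\mu-\mu_1)}\;.
\end{align*}
By (\ref{kappa}), $2x\ln(r-1)\le\kappa rx$. Also
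$\ln^2(r-1)\le r\le2\kappa r$. Hence $[x+\ln(r-1)]^2\le x^2+\kappa\mu_1$, and
the sum is at most $F(\rho,\mu)$. The block has at most
$r+(\mu-\mu_1)F(\rho,\mu)\le\mu F(\rho,\mu)$ events, as claimed.

The function $\sqrt{x^2+\kappa\ell}-x$ decreases in $x$, and $x(I)\ge\lambda$.
Thus $\ell F(\rho(I),\ell)\le y$, and (\ref{block}) follows.

\paragraph{From blocks to arbitrary chains.}
Take a chain in $[0,T]$ and lift it. A {\em visit} to $z$ is a maximal run of
consecutive events lying at $z$ or below it. Two visits are either nested or
disjoint. A visit is {\em open} if it contains the last event of the chain,
and {\em closed} otherwise. A closed visit to $z$ is a block at $z$, and it is
immediately preceded and followed by events at the parent of $z$.

Delete every closed visit that does not strictly contain a large closed visit.
What remains is again a chain. Each maximal deleted visit leaves a gap between
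two consecutive events at the same node, and we {\em mark} this gap if the
deleted visit was large. Every surviving closed visit strictly contains a
minimal large visit, so it contains a marked gap. The result is a
{\em skeleton}, by which we mean any chain in $[0,T]$ with marked gaps such
that:
\begin{itemize}
\item each marked gap joins two events at one node $z$ and contains a large
block at a child of $z$;
\item each closed visit contains a marked gap.
\end{itemize}
Let $n^*$ be the largest size of a skeleton, and let $R$ be the largest number
of events at one PE in $[0,T]$. A deleted visit has at most $R$ events at its
own node, and none of the visits inside it is large. It therefore has at most
$R(1+y)\le2Ry$ events, and
\begin{equation}
L'(T)\le3Ry\,n^*\;.\label{prune}
\end{equation}

It remains to count skeletons with $n$ events. There are at most $N$ starting
PEs and at most $4^n$ words in the four moves up, down, stay, and marked stay.
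The word fixes the nesting of the visits. The event times range over a set of
volume $T^n/n!$. Given these times, the marked gaps are disjoint open
intervals, so the events inside them are independent. By (\ref{block}), a
marked gap at $z$ then contributes a factor of at most $\psi(z)$. We must sum
the product of these factors over the children chosen at the down moves.

Consider one visit in the word, with $d$ down moves inside it, and let $w(z)$
be this sum when the visit is placed at $z$. We claim that
\begin{equation}
w(z)\le\begin{cases}(2\Lambda)^d\,\psi(z)&\mbox{for a closed visit},\\
2M(2\Lambda)^d\,\psi(z)&\mbox{for an open visit}.\end{cases}\label{weights}
\end{equation}
Indeed, $w(z)$ is a product with one factor $\psi(z)$ for each marked gap at
$z$, and one factor for each visit to a child. By induction and (\ref{psi}), a
closed visit to a child, with $d'$ down moves inside it, gives at most
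$(2\Lambda)^{d'+1}\psi(z)$. An open one gives at most $2M$ times as much.
Surplus factors $\psi(z)\le1$ may be dropped. For a closed visit the product
has at least one factor and no open one, which proves the first line. For an
open visit there is at most one open factor, and if there is none we use
$1\le2M\psi(z)$. This proves the second line.

We apply (\ref{weights}) at the root. The expected number of skeletons with
$n$ events is at most $2NM(8\Lambda T)^n/n!\le2NM\,15^{-n}$. Hence
${\rm Prob}\{n^*\ge n\}\le3NMe^{-n}$. Also
${\rm Prob}\{R\ge n\}\le NT^n/n!\le Ne^{-n}$. Both variables have second
moments at most $C\ln^2(2NM)$. The Cauchy-Schwarz inequality and
(\ref{prune}) give $\langle L'(T)\rangle\le Cy\ln^2(2NM)$, which completes the
proof of (\ref{general}).

\paragraph{The worst tree.}
Every tree satisfies the hypothesis of (\ref{general}) with $M=N$ and
$\Lambda=1$. Conversely, take $\chi=1$ in (\ref{depth}). The tree in which
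each node of generation $j-1$ has $D_j$ children has at most $N$ nodes, and we
may add leaves until it has exactly $N$. By (\ref{layers}) the two bounds
meet:
\begin{equation}
\min_{{\rm trees\ with}\ N\ {\rm nodes}}u(G)
=\exp\left(-\sqrt{\kappa\ln N}+O(\ln\ln N)\right).\label{worst}
\end{equation}

\section{Scalability of the conservative scheme on preferential attachment
networks}\label{sec3}

In this section constants may depend on $m$ and $\delta$, and ``with high
probability'' means with probability $1-O(1/N)$. We write
\[
\chi=\frac1{\gamma-1}=\frac m{2m+\delta}\in(0,1)\;,\qquad
\omega=\frac{2\chi-1}{2\chi+1}=\frac{3-\gamma}{\gamma+1}\;.
\]
Note that $\gamma\ge3$ is the same as $\chi\le1/2$.

\subsection{The growth of the degrees}

We need uniform versions of the well-known growth law $(n/i)^\chi$ for the
degree of node $i$. Let $a_i(n)$ be the degree of $i$ in $G_n$ plus $\delta$.
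This {\em weight} is comparable to the degree, since it is at least
$m+\delta>0$. The total weight is $S_n=(2m+\delta)n-2m$. Put
\[
c_n=\frac m{S_n}=\frac\chi{n-2\chi}\;,\qquad
P(s,n)=\prod_{r=s}^{n-1}(1+c_r)\;.
\]
Then $c(n/s)^\chi\le P(s,n)\le C(n/s)^\chi$ for $2\le s\le n$.

Condition on $G_s$, and let $a(n)$ be the total weight of a given set of its
nodes. Given $G_n$, the increment $a(n+1)-a(n)$ is binomial with parameters
$m$ and $a(n)/S_n$. For $|\zeta|\le1$ we have $e^\zeta-1\le\zeta+\zeta^2$, so
\[
\langle e^{\zeta a(n+1)}\mid G_n\rangle
\le\exp\{a(n)[\zeta+c_n(\zeta+\zeta^2)]\}\;.
\]
For $\sigma=\pm1$ let $Q_n=2P(s,n)-\sigma$. Then
$Q_{n+1}=(1+c_n)Q_n+\sigma c_n\ge Q_n\ge1$. With $\zeta=\sigma/Q_{n+1}$, the
square bracket equals
\[
\frac{\sigma(1+c_n)+c_n/Q_{n+1}}{Q_{n+1}}
\le\frac{\sigma(1+c_n)+c_n/Q_n}{Q_{n+1}}=\frac\sigma{Q_n}\;.
\]
Thus $\exp(\sigma a(n)/Q_n)$ is a supermartingale. We use this in two ways.

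First, take $\sigma=1$, a single node $i$, and $s=\max(i,2)$, so that
$a(s)=m+\delta$. The maximal inequality bounds the probability that $a(n)/Q_n$
ever exceeds $m+\delta+3\ln N$ by $N^{-3}$. Hence, with high probability,
\begin{equation}
a_i(n)\le C\,(n/i)^\chi\ln N\qquad\mbox{for all }\max(i,2)\le n\le N\;.
\label{degup}
\end{equation}

Second, take $\sigma=-1$ and a {\em group} of $b=\lceil\ln^2N\rceil$ nodes of
$G_s$. Markov's inequality gives $a(n)\ge a(s)P(s,n)/3$, except with
probability $e^{-a(s)/6}\le e^{-cb}$. Each new node brings at most $m$ stubs.
Therefore, if $n\ge Cs$, then except with probability $e^{-cb}$,
\begin{equation}
\mbox{some member of the group has at least $c(n/s)^\chi$ neighbors in }(s,n]\;.
\label{leader}
\end{equation}
We call the first such member the {\em leader} of the group.

\subsection{Upper bounds on the utilization}

We first find the layers of Section \ref{nested} inside $G_N$, for all $m$ and
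$\delta$. Choose $k$ as in (\ref{depth}), and put
\[
s_0=b\;,\qquad s_j=s_{j-1}\lceil(CbD_j)^{1/\chi}\rceil
\]
with $C$ large. By (\ref{depth}), $s_k^\chi\le b(2Cb)^k\prod_jD_j\le N^\chi$,
so $s_k\le N$.

Let $\{1,\dots,b\}$ be the only group of level $0$. The groups of level $j-1$
will be determined by $G_{s_{j-1}}$. By (\ref{leader}), each of them has a
leader with at least $bD_j$ neighbors in $(s_{j-1},s_j]$. From these neighbors
we form $D_j$ disjoint groups of level $j$. Groups that come from different
leaders are allowed to overlap. There are at most $N$ groups on each level, so
the construction succeeds with high probability.

At level $k$, choose any member of each group as its leader. Let $V_j$ be the
set of leaders of level $j$. Each node of $V_{j-1}$ has at least $D_j$
neighbors in $V_j$, so (\ref{layers}) and (\ref{depth}) give
\begin{equation}
\Gamma(G_N)\ge(\ln N)^{-C}\,e^{\sqrt{\kappa\chi\ln N}}\;.\label{low1}
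\end{equation}

When $m\ge2$ and $\chi>1/2$ there is a faster route, since a chain can pass
from hub to hub through common neighbors. Let $h=\lfloor N^\omega\rfloor$, and
split the first $hb$ nodes into $h$ groups. By (\ref{leader}), with high
probability their leaders all have weight at least $c(N/hb)^\chi$ in
$G_{\lfloor N/2\rfloor}$. Fix two leaders. Whatever the past, each later node
links to both with probability at least $c(N/hb)^{2\chi}N^{-2}$. Since
$N^{2\chi-1}\ge h^{2\chi+1}$, their number of common neighbors dominates a
binomial variable of mean at least $ch/b^2$. By the Chernoff bound, with high
probability every pair of leaders has at least $h'=\lceil ch/b^2\rceil<h$
common neighbors born after $N/2$.

Now cut virtual time into rounds, each made of two slots of length $1/h'$.
Suppose a chain stands at leader $i$ when a round begins. With probability at
least $1-1/e$, another leader has an event in the second slot; let $j$ be the
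smallest such leader. Given this, with probability at least $1-1/e$ a common
neighbor of $i$ and $j$ has an event in the first slot. In that case the chain
gains two events and ends at $j$. Otherwise it waits at $i$. We conclude that
\begin{equation}
\Gamma(G_N)\ge ch'\ge cN^\omega(\ln N)^{-4}\;.\label{low2}
\end{equation}

\subsection{Lower bounds on the utilization}

To apply (\ref{general}) we must count non-backtracking walks. For $m=1$ the
network is a tree, which we root at node $1$. Group the children of $i$
according to the dyadic interval that contains their label. Then
(\ref{degup}) gives
\[
\sum_{j\ {\rm child\ of}\ i}j^{-\chi}\le C\,i^{-\chi}\ln^2N\;.
\]
Since $N^{-\chi}\le j^{-\chi}\le1$, at most $N^\chi(C\ln^2N)^k$ descending
paths of $k$ steps start at any node. A non-backtracking walk in a tree first
ascends and then descends, and it has at most $k+1$ choices of turning point.
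So (\ref{general}) applies with
\begin{equation}
M=N^\chi\;,\qquad\Lambda=C\ln^2N\;.\label{par1}
\end{equation}

For $m\ge2$ the network has loops. We use a high moment, as is common in the
study of non-backtracking spectra \cite{BLM18}, together with a product bound
for link probabilities of the kind used in \cite{BR04}. Let ${\cal G}$ be the
event (\ref{degup}). As long as that bound has not failed, a given stub of
node $j$ chooses $i<j$ with conditional probability at most
$Ci^{-\chi}j^{\chi-1}\ln N$. Different links of $j$ use different stubs, which
are conditionally independent. Conditioning on the nodes in order of arrival,
we find for every set $E$ of pairs $i<j$ that
\[
{\rm Prob}\{\mbox{all pairs in $E$ are linked, and }{\cal G}\}
\le\prod_{(i,j)\in E}Ci^{-\chi}j^{\chi-1}\ln N\;.
\]

If $\chi\le1/2$, put $\beta=\chi$ and $B=C\ln N$, and delete no nodes. If
$\chi>1/2$, put $\beta=1/2$ and $B=CN^\omega\ln N$, and delete the nodes
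$i\le N^\omega$. In the second case the remaining pairs satisfy
$(j/i)^{\chi-1/2}\le N^{(1-\omega)(\chi-1/2)}=N^\omega$. In both cases each
factor in the product is at most $BK(i,j)$, where
\[
K(i,j)=\min(i,j)^{-\beta}\max(i,j)^{\beta-1}\;.
\]
Because $\beta\le1/2$, this kernel satisfies
\begin{equation}
K(i,j)\le(ij)^{-1/2}\le i^{-\beta}\;,\qquad
\sum_{j\le N}K(i,j)\,j^{-\beta}\le Hi^{-\beta}\;,\label{kernel}
\end{equation}
with $H=1+\ln N$. For the second bound, each term of the sum is at most
$i^{-\beta}/j$.

Let $W_k(v)$ be the number of non-backtracking walks of $k$ steps from $v$ in
the remaining graph. Then $W_k(v)^p$ counts $p$-tuples of such walks, which we
read one after another. For each of the $pk$ steps, record whether it leads to
a new node, and if not, to which of the nodes already seen. There are at most
$(pk+1)^{pk}$ records. For a fixed record we must sum, over the labels of the
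new nodes, the product of $BK$ over the distinct links. The factors $B$
contribute at most $B^{pk}$.

Within each walk, the steps to new nodes form maximal runs
$i_0,i_1,\dots,i_r$, where only $i_0$ has been seen before. We attach a factor
$i_r^{-\beta}$ to each run, as follows. If the walk continues after $i_r$, it
does not go back to $i_{r-1}$. It therefore uses a link that has not appeared
before, and the factor $K$ of that link is at most $i_r^{-\beta}$. If the walk
ends at $i_r$, we insert $1\le N^\beta i_r^{-\beta}$; this happens at most $p$
times. For all other links outside the runs we use $K\le1$.

By (\ref{kernel}), the sum over $i_1,\dots,i_r$ is now at most $H^r$,
uniformly in $i_0$. Summing over the runs from the last to the first, we
obtain
\[
\langle W_k(v)^p\,{\bf1}_{\cal G}\rangle\le N^{\beta p}\,[(pk+1)BH]^{pk}\;.
\]
Take $p=\lceil3\ln N\rceil$, $k_0=\lceil\ln N\rceil$ and
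$\Lambda_0=e(pk_0+1)BH$. For $1\le k\le k_0$, the probability that ${\cal G}$
holds and $W_k(v)>N^\beta\Lambda_0^k$ is at most $e^{-pk}\le N^{-3}$. So, with
high probability, $W_k(v)\le N^\beta\Lambda_0^k$ for all $v$ and all
$k\le k_0$. A longer walk can be cut into pieces of $k_0$ steps and a
remainder. Since $N^\beta\le e^{k_0}$, this gives
$W_k(v)\le N^\beta(e\Lambda_0)^k$ for every $k$. The number of deleted nodes
is at most $e\Lambda_0$, so (\ref{general}) applies with
\begin{equation}
M=N^\beta\;,\qquad\Lambda=e\Lambda_0\le CB\ln^3N\;.\label{par2}
\end{equation}

We can now complete the proof of (\ref{main}). If $m=1$ or $\chi\le1/2$, then
(\ref{par1}) and (\ref{par2}) give $\Lambda\le C\ln^4N$ and
$\ell=\chi\ln N+O(\ln\ln N)$. Hence
\[
\sqrt{\lambda^2+\kappa\ell}-\lambda\le\sqrt{\kappa\ell}
=\sqrt{\kappa\chi\ln N}+o(1)\;,
\]
and (\ref{general}) matches (\ref{low1}) up to a power of $\ln N$. If $m\ge2$
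and $\chi>1/2$, then $N^\omega\le\Lambda\le CN^\omega\ln^4N$, so
\[
\sqrt{\lambda^2+\kappa\ell}-\lambda\le\frac{\kappa\ell}{2\lambda}=O(1)\;.
\]
Now (\ref{general}) gives $\Gamma\le CN^\omega\ln^7N$, which matches
(\ref{low2}). By (\ref{dual}), both lines of (\ref{main}) follow.

It is instructive to compare (\ref{main}) with the data of \cite{TKNG03} for
the BA tree. There the utilization falls from $0.1328$ at $N=10^3$ to $0.073$
at $N=10^6$, by a factor of $1.82$. Over the same range $u_N$ falls by a
factor of $1.77$. This is only a consistency check, since we do not control
the logarithmic prefactor. It does show why the two laws are hard to tell
apart at such sizes.

\subsection{The spread of the time horizon}

The spread is much less sensitive to the hubs. {\em On any connected graph
with $N$ large and diameter $D$, almost surely,}
\begin{equation}
\tfrac12\ln N\le\max_i\tau_i(t)-\min_i\tau_i(t)\le2D+6\ln N\label{spread}
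\end{equation}
{\em holds for all steps $t$ outside a set of upper density at most $2/N$.}

To see this, let the minimum of the horizon be the event at PE $i$ with
virtual time $s$. For $j\ne i$, the value $\tau_j(t)$ is at least the first
event at $j$ after $s$. For an upper bound, follow a fixed shortest path from
$i$ to $j$, taking at each node the first event after the previous one. This
chain starts at an unexecuted event, so its last event is also unexecuted and
is at least $\tau_j(t)$.

Call the event at $(i,s)$ {\em bad} if one of these chains lasts longer than
$2D+6\ln N$, or if every other PE has an event in $(s,s+\frac12\ln N]$. The
duration of each chain is a sum of at most $D$ independent exponential
variables. An event is therefore bad with probability at most
\[
N\,2^De^{-D-3\ln N}+(1-N^{-1/2})^{N-1}\le2N^{-2}\;.
\]
By the ergodic theorem, bad events occur at a rate of at most $2/N$ per unit
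of virtual time. The minimum is executed at once, so each event is the minimum
in at most one step. In $t$ steps the minimum advances by $(u+o(1))t$, where
$u\le1$. This proves (\ref{spread}).

For $G_N$ we have $D\le C\ln N$ with high probability, by the usual path count
\cite{DHH10}. Given $G_i$, the first stub of a later node $j$ chooses $i\ge2$
with probability
\[
(m+\delta)P(i,j-1)/S_{j-1}\le Ci^{-\chi}j^{\chi-1}\;.
\]
This value does not depend on $G_i$, and the same upper bound holds for $i=1$.
So the first stubs form a given path $1<i_1<\dots<i_k$ with probability at
most $C^kN^\chi/(i_1\cdots i_k)$. The sum over paths is at most
$N(CH)^k/k!$, which is below $1/N$ when $k$ is a large multiple of $\ln N$.
Thus {\em the spread on $G_N$ is of order $\ln N$ for all $m$ and $\delta$},
in agreement with the simulations of \cite{GKT07}.

\section{Conclusions}\label{sec4}

We studied the conservative PDES scheme with Poisson asynchrony through its
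longest causal chains. First, we bounded the utilization on an arbitrary
topology in terms of its non-backtracking walks, and we found the utilization
of the worst tree up to logarithmic factors. The slowdown on that tree comes
from hubs attached to hubs. At each level a chain spends five events to open
four new windows, and this ratio fixes the constant $\kappa$.

Second, we showed that preferential attachment produces such a hierarchy. The
spread of the time horizon does grow only logarithmically. The utilization,
however, decays as a stretched exponential in $\ln N$. If the network has
loops and $\gamma<3$, the hubs are joined into a core and the decay becomes a
power of $N$. For the design of communication networks, the relevant
quantities are thus the depth of the hub hierarchy and the branching of the
core, and not the degree distribution alone.

Two questions remain open here. We have not determined the powers of $\ln N$
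that accompany (\ref{main}). For the mean-square width of the horizon, our
result (\ref{spread}) gives only the bound $O(\ln^2N)$ at typical steps,
whereas the data of \cite{TKNG03} suggest order $\ln N$ on the BA tree.

\end{document}
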